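\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\comaj}{\operatorname{comaj}}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}

\begin{document}
\title[Fermionic and lattice path formulas for Demazure flags]{Fermionic and lattice path formulas for Demazure flags of fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

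\begin{abstract}
Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$. We express the graded multiplicity of a level $m$ Demazure module in an arbitrary fusion product of Kirillov--Reshetikhin modules as a positive sum of products of $q$--binomial coefficients. The formula holds for all highest weights if $\g=\mathfrak{sl}_2$ or $m=2$, and for an explicit family of highest weights in every rank and level. For $\mathfrak{sl}_2$ it extends the Dyck path formula of Biswal and Kus from hooks to all partitions. For $m=2$ it extends the product formula of Biswal, Chari, Shereen and Wand to types $D$ and $E$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a simply laced simple Lie algebra. A fusion product $V(\xi)$ of Kirillov--Reshetikhin modules for the current algebra $\g[t]$ is indexed by a tuple $\xi$ of partitions, one for each node of the Dynkin diagram. If no part of $\xi$ exceeds $m$, then $V(\xi)$ has a filtration by level $m$ Demazure modules $D(m,\mu)$, called an excellent filtration or Demazure flag \cite{Jo06,Na12,CSSW}. We study the polynomial $[V(\xi):D(m,\mu)]_q$ which records the degrees in which $D(m,\mu)$ occurs.

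These polynomials can be computed from the decomposition of Demazure crystals \cite{Jo03,LLM} or, for $\mathfrak{sl}_2$, from the recursion of \cite{CSSW}. Explicit formulas are scarce. For $\mathfrak{sl}_2$, closed forms in low levels were found in \cite{CSSW,BCSV,BCK}. Biswal and Kus \cite{BK} then showed that for a hook $\xi$ the polynomial counts admissible Dyck paths by comajor index. For other partitions they obtained an alternating sum. More recently Biswal \cite{Bi26} wrote the value at $q=1$, for every partition, as a coefficient of a quotient of Chebyshev polynomials. Biswal, Ono and Zhang \cite{BOZ} gave a signed model for this number, and unsigned models for certain families.

In higher rank, Biswal, Chari, Shereen and Wand \cite{BCSW} found the level two multiplicities of local Weyl modules in type $A$. Kato \cite{Ka} identified the multiplicities for $\mu$ of level less than $m$ with level-restricted Kostka polynomials, for which Schilling and Shimozono \cite{SS} had given fermionic formulas in type $A$.

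Our main result, Theorem~\ref{main}, is a positive fermionic formula for $[V(\xi):D(m,\mu)]_q$. It holds for all $\g$, $m$ and $\xi$ as above, provided that $\mu$ is \emph{$m$--tame}. This means that the coordinates of $\mu$ are congruent to $0$ or $-1$ modulo $m$, except possibly at one minuscule node. It has the following consequences.
\begin{itemize}
\item[(i)] For $\mathfrak{sl}_2$ every weight is tame, so we get a closed positive formula for all graded multiplicities in all fusion products (Corollary~\ref{sl2}).
\item[(ii)] The Dyck path formula of \cite{BK} extends to every partition (Theorem~\ref{paths}).
\item[(iii)] For $m=2$ every weight is tame, and the product formula of \cite{BCSW} holds in all simply laced types (Corollary~\ref{two}).
\end{itemize}
If $m\ge3$ and the rank is at least two, there are weights which are not tame. We obtain no formula for them, and an example shows that ours can fail there.

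The proof uses no exact sequences. We show that the fermionic sum is a linear functional of the character of $V(\xi)$, and we identify this functional by two opposite bounds on degrees in $q$. The last step is modelled on the uniqueness argument for Kazhdan--Lusztig bases \cite{KL}. We also use the recursion for fermionic sums from \cite{HKOTY}, and the idea of Di Francesco and Kedem \cite{DK08,DK14} of cancelling negative vacancy numbers one row length at a time.

Section~\ref{s2} contains the facts on Demazure characters that we need, and Section~\ref{s3} the combinatorial objects. The results are stated in Section~\ref{s4}. Theorem~\ref{main} is proved in Section~\ref{s5}, up to a degree estimate which is proved in Section~\ref{s6}.

\section{Excellent filtrations and graded multiplicities}\label{s2}
\subsection{}
Let $\alpha_a,\omega_a$ ($a\in I$) be the simple roots and fundamental weights of $\g$, and let $\rho=\sum_a\omega_a$. We write $R^+$ for the positive roots, $P$ for the weight lattice, $P^+$ for the dominant weights and $Q^+=\sum_a\mathbb Z_+\alpha_a$. The Weyl group is $W$, with longest element $w_0$. The invariant form satisfies $\|\alpha_a\|^2=(\alpha_a,\alpha_a)=2$. Put $\hgt\beta=(\beta,\rho)$, and write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$.

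The degree of a rational function of $q$ is the degree of its numerator minus that of its denominator, with $\deg0=-\infty$. A bar denotes the substitution $q\mapsto q^{-1}$, and $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$. For $\beta\in Q^+$ put $z^\beta=e^{-\beta}$ and call $\hgt\beta$ the height of this monomial. For $f\in\mathbb Q(q)[[z]]$ and $\eta\in P$, we obtain $f(q^\eta z)$ by replacing $z^\beta$ with $q^{(\eta,\beta)}z^\beta$. Finally, $\Delta=\prod_{\alpha\in R^+}(1-z^\alpha)$.

\subsection{}
All characters are graded, with $q$ recording the degree. For $\mu\in P^+$ let $L(\mu)$ be the irreducible $\g$--module of highest weight $\mu$. Let $D(m,\mu)$ be the $\g$--stable Demazure module of level $m\geq1$ generated by $L(\mu)$ in degree zero. Its other $\g$--constituents have highest weights $<\mu$. So for fixed $m$ the characters $\ch D(m,\mu)$ form a basis of $\mathbb Z[q^{\pm1}][P]^W$. We denote the coefficients of $\ch V$ in this basis by $[V:D(m,\mu)]_q$, and define $[V:L(\mu)]_q$ likewise. If $V$ has a level $m$ Demazure flag, the former are its graded multiplicities.

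A \emph{multipartition} is a tuple $\xi=(\xi^a)_{a\in I}$ of partitions. Let $V(\xi)$ be the fusion product \cite{FL} of the Kirillov--Reshetikhin modules $D(\xi^a_r,\xi^a_r\omega_a)$, taken over all parts of all $\xi^a$. Put
\[
\ell_i(\xi)=\sum_{a,r}\min(i,\xi^a_r)\,\omega_a,\qquad
\wt\xi=\sum_{a,r}\xi^a_r\,\omega_a,\qquad
\Phi_\xi(z)=e^{-\wt\xi}\ch V(\xi).
\]
The coefficients of $\Phi_\xi$ are polynomials in $q$, and its constant term is $1$. If all parts equal $1$, then $V(\xi)\cong D(1,\wt\xi)$ is the local Weyl module \cite{FoL}. For $\eta\in P^+$, let $\xi\cup k^\eta$ be obtained by adding $(\eta,\alpha_a)$ parts equal to $k$ to each $\xi^a$.

\subsection{}
We use the affine notation $\Lambda_0,\delta$ of \cite{Kac}, with $q=e^\delta$. Thus $e^{k\Lambda_0}\ch D(k,\mu)$ is the character of the Demazure module with extremal weight $k\Lambda_0+w_0\mu$. Translations act by
\[
t_\theta(k\Lambda_0+\mu)=k\Lambda_0+\mu+k\theta-\bigl((\mu,\theta)+\tfrac k2\|\theta\|^2\bigr)\delta .
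\]
Let $\partial_a$ be the Demazure operator of $t_{w_0\omega_a}$, and put
$T_a^kf=q^{k\|\omega_a\|^2/2}e^{-k\Lambda_0}\partial_a(e^{k\Lambda_0}f)$. Naoi \cite[Corollary 1.1 and Theorem 1.2]{Na12} expressed $\ch V(\xi)$ by iterated Demazure operators. His result says that, if all parts of $\xi$ are at most $k$, then $\ch V(\xi\cup k^{\omega_a})$ equals $T^k_a\ch V(\xi)$ up to a rational power of $q$.

\begin{lem}\label{shift}
Let $\eta,\mu\in P^+$, let all parts of $\xi$ be at most $k$, and put $\lambda=\wt\xi$.
\begin{enumerate}
\item $[V(\xi\cup k^\eta):D(k,\mu+k\eta)]_q=q^{(\eta,\lambda-\mu)}[V(\xi):D(k,\mu)]_q$.
\item There is a series $R_\eta\in\mathbb Q(q)[[z]]$, independent of $\xi$, such that $\Phi_{\xi\cup k^\eta}(z)\equiv R_\eta(z)\Phi_\xi(q^\eta z)$ modulo terms of height $\ge k$.
\end{enumerate}
\end{lem}
\begin{proof}
By iteration we may assume $\eta=\omega_a$. The positive roots made negative by $t_{w_0\omega_a}$ have the form $-\alpha+r\delta$ with $\alpha\in R^+$ and $r\geq1$. They pair positively with $k\Lambda_0+w_0\mu$. So the Demazure character formula \cite[Theorem 8.2.9]{Ku} gives
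\[
T^k_a\ch D(k,\mu)=q^{-(\mu,\omega_a)}\ch D(k,\mu+k\omega_a).
\]
Comparing highest weights, we find that $\ch V(\xi\cup k^{\omega_a})=q^{(\lambda,\omega_a)}T^k_a\ch V(\xi)$. This proves (1).

The Demazure operator of a simple reflection $s_i$ is $(1-e^{-\alpha_i})^{-1}+(1-e^{\alpha_i})^{-1}s_i$. Hence $\partial_a=\sum_xR_x\,x$ with $R_x\in\mathbb Q(q)[[z]]$, where $x=t_\theta y$, $y\in W$, runs over the elements below $t_{w_0\omega_a}$ in the Bruhat order. Each such $\theta$ is a weight of $D(1,\omega_a)$, so $\theta\le\omega_a$. As $\ch V(\xi)$ is $W$--invariant, $x$ contributes to $\Phi_{\xi\cup k^{\omega_a}}$ a power of $q$ times $R_x\,z^{k(\omega_a-\theta)}\Phi_\xi(q^\theta z)$. For $\theta=\omega_a$ this power of $q$ is $1$, and the other terms have height $\geq k$. This proves (2).
\end{proof}

\subsection{}
From now on $m\ge1$ is fixed, and we put
\[
\epsilon(\lambda,\mu)=\frac{\|\lambda\|^2-\|\mu\|^2}{2m}.
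\]
\begin{lem}\label{bounds}
Let $\mu<\lambda$ be dominant weights.
\begin{enumerate}
\item Every exponent of $q$ in $[D(m,\lambda):L(\mu)]_q$ is at most $\epsilon(\lambda,\mu)$.
\item Every exponent of $q$ in $[D(1,\lambda):D(m,\mu)]_q$ is greater than $\epsilon(\lambda,\mu)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\|m\Lambda_0+\mu+r\delta\|^2=\|\mu\|^2+2mr$. In an integrable highest weight module the extremal weights have maximal norm \cite[Proposition 11.4]{Kac}, which gives (1).

For (2) put $\Xi=(m-1)\Lambda_0$ and $\theta_0=\Lambda_0+w_0\lambda$. By \cite{Li}, $e^{\Lambda_0}\ch D(1,\lambda)$ is the sum of $e^{\pi(1)}$ over a set $B$ of Lakshmibai--Seshadri paths. A path $\pi\in B$ starts at $0$ and has constant velocity $\theta_{j+1}$ on $[t_j,t_{j+1}]$, where $0=t_0<\dots<t_s=1$. For $0\le j<s$, the weight $\theta_{j+1}$ arises from $\theta_j$ by a possibly empty sequence of reflections in positive real roots, each of which adds a positive multiple of its root.

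By the decomposition theorem of \cite{Jo03,LLM}, $e^{m\Lambda_0}\ch D(1,\lambda)$ is a sum of Demazure characters, one for each $\pi\in B$ such that $\Xi+\pi(t)$ is dominant for all $t$. The highest weight attached to $\pi$ is $\Xi+\pi(1)$. The Demazure operator of $w_0$ fixes the sum. It turns the summand of $\pi$ into some $q^re^{m\Lambda_0}\ch D(m,\mu)$ with $\|\mu\|^2+2mr=\|\Xi+\pi(1)\|^2$. The summand with $\mu=\lambda$ and $r=0$ does occur, and $\|\lambda\|^2=\|\Xi+\theta_0\|^2$. So it suffices to prove that
\begin{equation}\label{norm}
\|\Xi+\pi(1)\|^2\ge\|\Xi+\theta_0\|^2
\end{equation}
for these paths, with equality for at most one of them.

Put $x_j=\Xi+\pi(t_j)$ and $g_j=x_j+(1-t_j)\theta_j$. Then $g_0=\Xi+\theta_0$, $g_s=\Xi+\pi(1)$ and $g_{j+1}=x_j+(1-t_j)\theta_{j+1}$. Since $x_j$ is dominant,
\[
\|g_{j+1}\|^2-\|g_j\|^2=2(1-t_j)(x_j,\theta_{j+1}-\theta_j)\ge0,
\]
and \eqref{norm} follows. If equality holds, every reflection leading from $\theta_j$ to $\theta_{j+1}$ fixes $x_j$. So $\theta_{j+1}=y_j\theta_j$ for an affine Weyl group element $y_j$ with $y_jx_j=x_j$. By induction, $\Xi+\pi(t)=y_j\cdots y_0(\Xi+t\theta_0)$ on $[t_j,t_{j+1}]$. Thus $\Xi+\pi(t)$ is the dominant element in the orbit of $\Xi+t\theta_0$, and this determines $\pi$.
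\end{proof}

\section{Combinatorics of configurations and Dyck paths}\label{s3}
\subsection{}
For $p\in P$ and $\nu\in Q^+$ put
\[
(q)_\nu=\prod_a(q;q)_{(\nu,\omega_a)},\qquad
\{p;\nu\}=\frac1{(q)_\nu}\prod_a\bigl(q^{(p,\alpha_a)+1};q\bigr)_{(\nu,\omega_a)} .
\]
If $p$ is dominant, then $\{p;\nu\}$ is the product of the Gaussian polynomials $\qbinom{(p,\alpha_a)+(\nu,\omega_a)}{(\nu,\omega_a)}$. Also, $\{-\rho;\nu\}=0$ for $\nu\ne0$.

A \emph{configuration} is a sequence $\bnu=(\nu_1,\nu_2,\dots)$ in $Q^+$ with finitely many nonzero terms. Put
\[
|\bnu|=\sum_i i\nu_i,\qquad\gamma_j=\sum_{i\ge j}\nu_i,\qquad
E(\bnu)=\frac12\sum_{i,j}\min(i,j)(\nu_i,\nu_j)=\frac12\sum_{j\geq1}\|\gamma_j\|^2 .
\]
Given two sequences $\ell=(\ell_i)_{i\ge1}$ and $d=(d_i)_{i\ge1}$ in $P$, the \emph{vacancy numbers} and the \emph{weight} of $\bnu$ are
\begin{equation}\label{weight}
p_i=\ell_i-d_i-\sum_j\min(i,j)\nu_j,\qquad
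S(\bnu;\ell,d)=q^{E(\bnu)+\sum_i(d_i,\nu_i)}\prod_i\{p_i;\nu_i\}.
\end{equation}
We set $\ell_0=d_0=p_0=0$. The classical fermionic formula \cite{AK,DK08} states that, for $\mu\in P^+$,
\begin{equation}\label{classical}
[V(\xi):L(\mu)]_q=\sum S(\bnu;\ell(\xi),0),
\end{equation}
where the sum is over the configurations with $|\bnu|=\wt\xi-\mu$ and all $p_i$ dominant.

\subsection{}\label{defd}
Write $\mu\in P^+$ as $\mu=m\mu_1+\mu_0$ with $\mu_1\in P^+$ and $0\le(\mu_0,\alpha_a)<m$ for all $a$. Define the sequence $d=d(\mu)$ by
\begin{equation}\label{d}
d_i=i\mu_1+\sum_a\max\{0,(\mu_0,\alpha_a)+i+1-m\}\,\omega_a\quad(i\le m),\qquad d_i=d_m\quad(i>m).
\end{equation}
Note that $d_m=\mu+\rho$.

\begin{defn}
For a multipartition $\xi$ with all parts at most $m$, put
\[
M_{\xi,\mu}(q)=\sum S(\bnu;\ell(\xi),d(\mu)).
\]
The sum is over the configurations with $|\bnu|=\wt\xi-\mu$, with $\nu_i=0$ for $i\ge m$, and with $p_1,\dots,p_{m-1}$ dominant. We call $\mu$ \emph{$m$--tame} if at most one $a\in I$ satisfies $0<(\mu_0,\alpha_a)<m-1$, and $\omega_a$ is minuscule for such an $a$.
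\end{defn}

The polynomial $M_{\xi,\mu}$ has nonnegative coefficients. Tameness enters the proof only through the next lemma.

\begin{lem}\label{tame}
If $\mu$ is $m$--tame and $\lambda=\wt\xi>\mu$, then every exponent of $q$ in $M_{\xi,\mu}$ is greater than $\epsilon(\lambda,\mu)$.
\end{lem}
\begin{proof}
For $0\le j<m$ let $v_j$ be the sum of the $\omega_a$ with $(\mu_0,\alpha_a)\ge m-j$. Then $v_0=0$, $\sum_jv_j=\mu_0$, and $d_j-d_{j-1}=\mu_1+v_j$ for $j\geq1$. Take a configuration occurring in $M_{\xi,\mu}$ and put $\gamma_0=0$, so that $\sum_{j=0}^{m-1}\gamma_j=\lambda-\mu$. Then
\begin{align*}
E(\bnu)+\sum_i(d_i,\nu_i)-\epsilon(\lambda,\mu)
&=\frac12\sum_{j=0}^{m-1}\bigl(\|v_j+\gamma_j\|^2-\|v_j\|^2\bigr)-\frac{\|\mu_0+\lambda-\mu\|^2-\|\mu_0\|^2}{2m}\\
&=\frac1{2m}\sum_{0\le i<j<m}\bigl(\|v_j-v_i+\gamma_j-\gamma_i\|^2-\|v_j-v_i\|^2\bigr).
\end{align*}
For $i\ge1$, the weight $v_j-v_i$ is zero or minuscule. It therefore has minimal norm in its class modulo the root lattice, and the summand is nonnegative. For $i=0$ the summand is $\|\gamma_j\|^2+2(v_j,\gamma_j)\ge0$, and this is positive for $j=1$.
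\end{proof}

\subsection{}\label{dyck}
In the rest of this section $\g=\mathfrak{sl}_2$, weights are integers, and $\mu=n=mn_1+n_0$ with $0\le n_0<m$. Thus $d_i=in_1+\max\{0,n_0+i+1-m\}$ for $i\le m$, and $d_i=n+1$ for $i\geq m$.

Let $\mathcal D_n(s)$ be the set of paths from $(0,0)$ to $(s,n)$ with steps $(1,\pm1)$ that stay weakly above the axis. We write them as words $\sP=a_1\cdots a_s$, with $1$ for an up--step and $0$ for a down--step. A peak is a factor $a_ia_{i+1}=10$, and $\comaj\sP$ is the sum of $s-i$ over the peaks.

We recall the admissible paths of \cite{BK}. For $0\le p\le m$ put $y_p=pn_1+\min(p,n_0+1)=n+1-d_{m-p}$, and let
\[
A(m,n)=\{(y,y+m-p):0\le p<m,\ y_p\le y<y_{p+1}-1\}.
\]
A path is \emph{admissible} if its height is at most $\max(m-1,n)$ and, for each $(y,b)\in A(m,n)$, it stays strictly above height $y$ after any peak of height $b$.

The following is the rank one form of the Kerov--Kirillov--Reshetikhin bijection \cite{KKR}. Put $\sP^{(0)}=\sP$, and obtain $\sP^{(i)}$ by deleting all peaks of $\sP^{(i-1)}$ simultaneously. One recovers $\sP^{(i-1)}$ by inserting factors $10$ into the gaps of $\sP^{(i)}$, the two ends included. The only constraint is that each gap in the middle of a peak receives at least one factor. We call one factor in each such gap \emph{forced}, and all other inserted factors \emph{free at stage $i$}. The \emph{label} of an inserted factor is the number of letters of $\sP^{(i)}$ to its right.

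Let $J_i$ be the multiset of labels of the free factors at stage $i$, and let $k_i$ be its size. Then $\sP^{(i-1)}$ has $g_i=\sum_{j\ge i}k_j$ peaks, and $\sP^{(i)}$ has length $s-2\sum_j\min(i,j)k_j$. The map $\sP\mapsto(J_i)_{i\geq1}$ is a bijection from $\mathcal D_n(s)$ to the sequences of multisets with
\begin{equation}\label{kkr}
2\sum_iik_i=s-n,\qquad J_i\subset\Bigl[0,\ s-2\sum_j\min(i,j)k_j\Bigr].
\end{equation}
The $r$th inserted factor from the right contributes its label plus $2r-1$ to $\comaj\sP^{(i-1)}$. The labels of the forced factors add up to $\comaj\sP^{(i)}$. Hence
\begin{equation}\label{comaj}
\comaj\sP=\sum_ig_i^2+\sum_i\sum_{x\in J_i}x .
\end{equation}

\begin{defn}
Let $\xi$ be a partition. A path $\sP\in\mathcal D_n(|\xi|)$ is \emph{$\xi$--compatible} if, for every $i$, each free factor at stage $i$ has at least $\sum_r\max(0,\xi_r-i)$ letters of $\sP^{(i)}$ to its left.
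\end{defn}

\begin{lem}\label{labels}
\begin{enumerate}
\item A path is admissible if and only if, for every $i$, all elements of $J_i$ are at least $d_i$.
\item For a hook $\xi=(m',1^s)$, a path is $\xi$--compatible if and only if it begins with $m'$ up--steps.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Cut the path at its last visits to the heights $0,\dots,n-1$. This gives $\sP=\sQ_01\sQ_11\cdots1\sQ_n$, where $\sQ_y$ is a possibly empty Dyck word that starts and ends at height $y$. Let $y+h_y$ be its maximal height.

For $y_p\le y<y_{p+1}$ put $b(y)=y+m-p$. On $[0,n]$ the function $b$ increases in steps of $0$ or $1$ from $m$ to $\max(m-1,n)+1$. The set $A(m,n)$ consists of the pairs $(y,b(y))$ with $y<n$ and $b(y)<b(y+1)$. So $\sP$ is admissible if and only if $y+h_y<b(y)$ for all $y$. Since $y_p=n+1-d_{m-p}$, this is equivalent to
\begin{equation}\label{adm}
n-y\ge d_{h_y}\qquad(0\le y\le n).
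\end{equation}

Deleting peaks acts on each $\sQ_y$ separately and lowers a positive $h_y$ by one. A factor deleted from $\sQ_y$ at stage $i$ has $i\le h_y$ and label at least $n-y$. As $d$ is weakly increasing, \eqref{adm} implies the condition on the labels.

Conversely, assume the condition on the labels. We prove \eqref{adm} by descending induction on $y$, and we may assume $h=h_y\ge1$. If $h_{y'}\ge h$ for some $y'>y$, then $n-y\geq n-y'\ge d_{h_{y'}}\ge d_h$. Otherwise the words $\sQ_y,\dots,\sQ_n$ have all disappeared in $\sP^{(h)}$. The factors deleted from $\sQ_y$ at stage $h$ are then followed in $\sP^{(h)}$ by exactly $n-y$ letters, all equal to $1$. They are free with label $n-y$, so $n-y\ge d_h$.

(2) If $\sP$ begins with $1^{m'}$ and $i\le m'$, then $\sP^{(i-1)}$ begins with $1^{m'-i+1}$. Its first $m'-i$ letters precede every factor deleted at stage $i$, so $\sP$ is compatible. Now let $\sP$ begin with $1^x0$, where $x<m'$. Take the least $i\geq1$ such that $\sP^{(i)}$ does not begin with $1^{x-i}0$; then $i\le x$. The first factor deleted at stage $i$ is free and has only $x-i<m'-i$ letters to its left.
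\end{proof}

\section{The main results}\label{s4}
\subsection{}
The proof of the following theorem occupies Sections~\ref{s5} and~\ref{s6}.

\begin{thm}\label{main}
Let $\g$ be of type $A$, $D$ or $E$, let $m\ge1$, and let $\xi$ be a multipartition with all parts at most $m$. For every $m$--tame $\mu\in P^+$,
\[
[V(\xi):D(m,\mu)]_q=\sum q^{\frac12\sum_{i,j}\min(i,j)(\nu_i,\nu_j)+\sum_i(d_i,\nu_i)}\prod_{i=1}^{m-1}\prod_{a\in I}\qbinom{(p_i,\alpha_a)+(\nu_i,\omega_a)}{(\nu_i,\omega_a)} .
\]
Here $d_i$ is given by \eqref{d} and $p_i=\ell_i(\xi)-d_i-\sum_j\min(i,j)\nu_j$. The sum is over all $\nu_1,\dots,\nu_{m-1}\in Q^+$ such that $\sum_ii\nu_i=\wt\xi-\mu$ and $p_1,\dots,p_{m-1}$ are dominant. In other words, $[V(\xi):D(m,\mu)]_q=M_{\xi,\mu}(q)$.
\end{thm}

\begin{example}
Let $\g=\mathfrak{sl}_3$ and $m=3$. The weight $2\rho$ is tame. For $V(\xi)=D(1,3\rho)$ the only configuration is $\nu_1=\alpha_1+\alpha_2$, with $d_1=p_1=\rho$ and $p_2=0$. Hence $[D(1,3\rho):D(3,2\rho)]_q=q^3(1+q)^2$.

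The weight $\rho$ is not tame. For $V(\xi)=D(1,2\rho)$ we find $M_{\xi,\rho}=q(1+q)^2$. Since $\epsilon(2\rho,\rho)=1$, Lemma~\ref{bounds}(2) shows that this is not the multiplicity. So the hypothesis on $\mu$ cannot be omitted.
\end{example}

\subsection{}
For $\mathfrak{sl}_2$ all weights are tame. As in \cite{BK}, we write $\mathcal V^{\xi\to m}_n(q)$ for $[V(\xi):D(m,n)]_q$.

\begin{cor}\label{sl2}
Let $\xi$ be a partition with $\xi_1\le m$, let $n\geq0$, and let $d_i$ be as in Section~\ref{dyck}. Then
\[
\mathcal V^{\xi\to m}_n(q)=\sum q^{\sum_{i,j}\min(i,j)k_ik_j+\sum_id_ik_i}\prod_{i=1}^{m-1}\qbinom{p_i+k_i}{k_i},
\]
where $p_i=\sum_r\min(i,\xi_r)-d_i-2\sum_j\min(i,j)k_j$. The sum is over $k_1,\dots,k_{m-1}\in\mathbb Z_+$ with $2\sum_iik_i=|\xi|-n$ and $p_1,\dots,p_{m-1}\ge0$.\qed
\end{cor}

At $q=1$ this is an unsigned formula, valid for all $\xi$, for the numerical multiplicities studied in \cite{Bi26,BOZ}. It can also be read as a count of lattice paths.

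\begin{thm}\label{paths}
For every partition $\xi$ with $\xi_1\le m$ and every $n\ge0$,
\[
\mathcal V^{\xi\to m}_n(q)=\sum_{\sP}q^{\comaj\sP},
\]
where the sum is over the admissible $\xi$--compatible paths in $\mathcal D_n(|\xi|)$.
\end{thm}
\begin{proof}
By \eqref{kkr} and Lemma~\ref{labels}(1), a path is admissible and $\xi$--compatible if and only if $J_i\subset[d_i,d_i+p_i]$ for all $i$. If $i\geq m$ is the largest index with $k_i>0$, then $p_i=-1$ and this condition fails. So $k_i=0$ for $i\ge m$, and $p_i\geq0$ whenever $k_i>0$.

These conditions force $p_i\ge0$ for all $i<m$. Indeed, $p_0=0$, $p_m=-1$, and $2p_i\ge p_{i-1}+p_{i+1}$ whenever $0<i<m$ and $k_i=0$. So by concavity $p_i>-1$ for such $i$.

The multisets of size $k_i$ in $[d_i,d_i+p_i]$, counted by their sum, have generating function $q^{d_ik_i}\qbinom{p_i+k_i}{k_i}$. The claim now follows from \eqref{comaj} and Corollary~\ref{sl2}.
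\end{proof}

By Lemma~\ref{labels}(2), the case of a hook is the main result of \cite{BK} (Theorems 1 and 3 there).

\begin{example}
Let $\xi=(2,2,1)$, $m=3$ and $n=1$. Of the five paths in $\mathcal D_1(5)$, only $11001$ and $11100$ are $\xi$--compatible, and only the first of these is admissible. Hence $\mathcal V_1^{\xi\to3}(q)=q^3$.
\end{example}

\subsection{}
For $m=2$ all weights are tame and there is at most one configuration. For a local Weyl module it has $\nu_1=\lambda-\mu$, $d_1=\mu_1+\mu_0$ and $p_1=\mu_1$.

\begin{cor}\label{two}
Let $\g$ be of type $A$, $D$ or $E$, and let $\mu=2\mu_1+\mu_0\le\lambda$ be dominant weights. Then
\[
[D(1,\lambda):D(2,\mu)]_q=q^{\frac12(\lambda+\mu_0,\,\lambda-\mu)}\prod_{a\in I}\qbinom{(\mu_1,\alpha_a)+(\lambda-\mu,\omega_a)}{(\lambda-\mu,\omega_a)}.
\]
\end{cor}

In type $A$ this is due to \cite{BCSW}. The survey \cite{BCKV} cites a manuscript on Demazure flags in higher rank which we have not seen and which may overlap with this corollary.

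\begin{rem}
The weights $\mu=j\omega_a$ with $\omega_a$ minuscule and $0\le j<m$ are tame, as is $\mu=0$. For these weights the multiplicity is a Kostka polynomial restricted to level $m-1$ \cite{Ka}. In type $A$, Theorem~\ref{main} then recovers the rectangular case of \cite{SS}. For $\mu=0$ the sum is the level-restricted fermionic form of \cite{HKOTY}.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{s5}
\subsection{}
We first drop all restrictions on the configurations. For arbitrary sequences $\ell,d$ in $P$ put
\[
Z(\ell,d)=\sum_{\bnu}S(\bnu;\ell,d)\,z^{|\bnu|}=\sum_{\beta\in Q^+}N_\beta(\ell,d)z^\beta,\qquad
X(d)=\sum_{\bnu}\frac{q^{E(\bnu)+\sum_i(d_i,\nu_i)}}{\prod_i(q)_{\nu_i}}\,z^{|\bnu|}.
\]
Both series have constant term $1$, and $N_\beta$ depends only on the $\ell_i,d_i$ with $i\le\hgt\beta$. Since $\overline{\{p;\nu\}}=q^{-(p,\nu)}\{p;\nu\}$, we have
\begin{equation}\label{bar}
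\overline{Z(\ell,d)}=Z(-d,-\ell).
\end{equation}

\begin{prop}\label{factor}
Let $\ell,d$ be sequences in $P$, and let $\xi,\zeta$ be multipartitions.
\begin{enumerate}
\item $Z(\ell,d)=Z(\ell,0)\,X(d)/X(0)$.
\item $Z(\ell(\xi),0)=\Delta\Phi_\xi$.
\item $X(-\ell(\zeta))=X(0)\overline{\Phi_\zeta}$ and $Z(\ell(\xi),-\ell(\zeta))=\Delta\Phi_\xi\overline{\Phi_\zeta}$.
\item $X(0)=\prod_{\alpha\in R^+}(qz^\alpha;q)_\infty^{-1}$. In particular, all coefficients of $X(0)$ have degree at most $0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix $a$ and $i$. Let $d'$ be obtained from $d$ by adding $\omega_a$ to $d_i$, and put $d''_j=d_j+\min(i,j)\alpha_a$. The $q$--Pascal rule
\[
\frac{(q^{p+1};q)_n}{(q;q)_n}=q^n\frac{(q^{p};q)_n}{(q;q)_n}+\frac{(q^{p+1};q)_{n-1}}{(q;q)_{n-1}}
\]
holds for all $p\in\mathbb Z$ and $n\geq0$, if the last term is omitted for $n=0$. Apply it to the factor of \eqref{weight} indexed by $(a,i)$, and replace $\nu_i$ by $\nu_i+\alpha_a$ in the second sum. This gives
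\begin{equation}\label{pascal}
Z(\ell,d)=Z(\ell,d')+q^{(d_i,\alpha_a)+i}z^{i\alpha_a}Z(\ell,d'').
\end{equation}
For two sequences $\ell,\ell'$, the difference $Y(d)=Z(\ell,d)/Z(\ell,0)-Z(\ell',d)/Z(\ell',0)$ also satisfies \eqref{pascal}, and $Y(0)=0$. Suppose that $Y(d)$ has no terms of height $<h$, for all $d$. Then its terms of height $h$ do not change when an entry of $d$ changes by $\pm\omega_a$. They depend only on $d_1,\dots,d_h$, so they vanish.

Hence $Z(\ell,d)/Z(\ell,0)$ is independent of $\ell$. Take $\ell_i=r\rho$ for all $i$ and let $r\to\infty$. Then $Z(\ell,d)\to X(d)$ coefficientwise in $\mathbb Q((q))$, which proves (1).

(2) Fix $h\geq1$, work modulo terms of height $>h$, and put $\eta=2h\rho$. If $\ell_1(\xi)-\eta$ is dominant, then so are $\wt\xi-|\bnu|$ and all vacancy numbers whenever $\hgt|\bnu|\le h$. For such $\xi$, statement (2) follows from \eqref{classical} and the Weyl character formula.

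Now fix $k>h$, and let $\xi$ be any multipartition with parts at most $k$. The previous paragraph applies to $\xi'=\xi\cup k^\eta$, and $\ell_i(\xi')=\ell_i(\xi)+i\eta$ for $i\le k$. Taking $d_i=-i\eta$ and using Lemma~\ref{shift}(2), we get
\[
Z(\ell(\xi),d)(q^\eta z)\equiv Z(\ell(\xi'),0)(z)\equiv\Delta(z)\Phi_{\xi'}(z)\equiv\Delta(z) R_\eta(z)\Phi_\xi(q^\eta z).
\]
By (1), the quotient $Z(\ell(\xi),0)/\Phi_\xi$ is therefore the same for all such $\xi$. It equals $\Delta$ for $\xi=\emptyset\cup1^\eta$. As $h$ and $k$ can be arbitrarily large, (2) follows.

(3) By (2) and \eqref{bar} we have $Z(0,0)=\Delta$ and $Z(0,-\ell(\zeta))=\Delta\overline{\Phi_\zeta}$. Now apply (1) and (2).

(4) This identity is known (cf.\ \cite{Hua}), and we include a short proof. By (2), $X(0)$ is the limit of $\Delta e^{-r\rho}\ch D(1,r\rho)$ as $r\to\infty$. The local Weyl module $D(1,r\rho)$ is the quotient of a highest weight module $U(\mathfrak n^-[t])v$, free over $U(\mathfrak n^-[t])$, by the submodule generated by the vectors $(x_a^-)^{r+1}v$. These vectors are killed by $\mathfrak n^+\otimes1$. By the PBW theorem, the part of this submodule of weight $r\rho-\beta$ lies in degrees $>r-\hgt\beta$. So the limit is $\Delta\prod_{\alpha\in R^+}(z^\alpha;q)_\infty^{-1}$. The bound on degrees follows from $(qx;q)_\infty^{-1}=\sum_nq^nx^n/(q;q)_n$.
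\end{proof}

\subsection{}\label{cz}
It is convenient to rewrite $d(\mu)$. Put $c=\mu_1+\rho$, and let $\zeta$ be the multipartition in which $\zeta^a$ has the single part $m-1-(\mu_0,\alpha_a)$, omitted if zero. With $s_i=\ell_i(\zeta)$ we have
\begin{equation}\label{dcs}
d_i=\min(i,m)\,c-s_i\quad(i\ge1),\qquad\mu=mc-\rho-s_m.
\end{equation}
The next proposition holds for all dominant $\mu$. It is an analogue of the $M=N$ identities of \cite{DK08,DK14}.

\begin{prop}\label{MN}
If all parts of $\xi$ are at most $m$ and $\beta=\wt\xi-\mu\in Q^+$, then $N_\beta(\ell(\xi),d(\mu))=M_{\xi,\mu}$.
\end{prop}
\begin{proof}
We begin with a vanishing statement. Let $\zeta'$ be a multipartition, $a\in I$ and $\beta'\in Q^+$. Let $\ell'$ be a sequence in $P$ such that $(\ell'_i,\alpha_a)=\sum_r\min(i,\sigma_r)$ for some partition $\sigma$ and all $i$. We claim that
\begin{equation}\label{van}
|\sigma|+(\wt\zeta'-\beta',\alpha_a)=-1\quad\Longrightarrow\quad N_{\beta'}(\ell',-\ell(\zeta'))=0 .
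\end{equation}
Suppose first that $\ell'=\ell(\xi')$ for a multipartition $\xi'$. By Proposition~\ref{factor}(3), $N_{\beta'}$ is the coefficient of $e^{\kappa+\rho}$ in $e^\rho\Delta\,\ch V(\xi')\,\overline{\ch V(\zeta')}$, where $\kappa=\wt\xi'+\wt\zeta'-\beta'$. This product is $W$--antiinvariant and $(\kappa+\rho,\alpha_a)=0$, so the coefficient vanishes.

In general, put $h=\hgt\beta'$. For $b\neq a$ and $i\le h$ we can write $(\ell'_i,\alpha_b)=\sum_{j\le h}\min(i,j)L_{b,j}$ with unique integers $L_{b,j}$. Then $N_{\beta'}$ is a Laurent polynomial in the $q^{L_{b,j}}$. It vanishes whenever all $L_{b,j}\ge0$, hence identically. This proves \eqref{van}.

Now put $\ell=\ell(\xi)$ and consider $N_\beta(\ell,d(\mu))$. If the last nonzero entry $\nu_i$ of a configuration has $i\ge m$, then $p_i=-\rho$ and the weight is zero. So only configurations with $\nu_i=0$ for $i\geq m$ contribute, and these have $p_m=-\rho$.

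Among them, consider those for which some $p_i$ with $i<m$ is not dominant, and let $k<m$ be the largest such index. Since $\sum_j\min(i,j)\nu_j=\beta-\sum_{j>i}(j-i)\nu_j$, the $p_i$ with $i\ge k$ depend only on $\nu_{k+1},\dots,\nu_{m-1}$. Fix $k$ and these entries, and put $\beta'=\beta-\sum_{j>k}j\nu_j$. It suffices to show that the sum of the weights over all $\nu_1,\dots,\nu_k$ with $\sum_{i\le k}i\nu_i=\beta'$ is zero. We may assume $\beta'\in Q^+$.

Let $\zeta'$ be obtained from $\zeta$ by deleting the parts $>k$, and put $u=s_{k+1}-s_k$. Then $\ell_i(\zeta')=s_i-iu$ for $i\le k$. Define
\[
\ell'_i=\ell_i+i(u-c-\gamma_{k+1})\quad(i\le k),\qquad\ell'_i=\beta'-\rho-\wt\zeta'\quad(i>k).
\]
In $N_{\beta'}(\ell',-\ell(\zeta'))$, a configuration whose last nonzero entry has index $i>k$ has $p_i=-\rho$ and weight zero. The remaining configurations are the tuples $(\nu_1,\dots,\nu_k)$ above. By \eqref{dcs} they have the same vacancy numbers $p_1,\dots,p_k$ as before, and the exponent of $q$ in \eqref{weight} differs by a constant. So our sum is a multiple of $N_{\beta'}(\ell',-\ell(\zeta'))$.

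Choose $a$ with $(p_k,\alpha_a)\le-1$, and consider the $\alpha_a$--coordinates of the differences $\ell'_i-\ell'_{i-1}$. For $i\le k$ they decrease weakly and are at least the $\alpha_a$--coordinate of
\[
\ell_{k+1}-\ell_k+u-c-\gamma_{k+1}=p_{k+1}-p_k .
\]
For $i=k+1$ the difference is $-\rho-p_k$, and for $i>k+1$ it is zero. Since $p_{k+1}$ is dominant or equal to $-\rho$, we have
\[
(p_{k+1}-p_k,\alpha_a)\ge(-\rho-p_k,\alpha_a)\ge0 .
\]
Thus these coordinates are the column lengths of a partition $\sigma$. Finally $|\sigma|+(\wt\zeta'-\beta',\alpha_a)=-1$ by the choice of $\ell'_{k+1}$, so \eqref{van} applies.
\end{proof}

\subsection{}
For a multipartition $\zeta$, $k\ge0$ and $\beta\in Q^+$, let $x^\zeta_k(\beta)$ be the part of the coefficient of $z^\beta$ in $X(-\ell(\zeta))$ that comes from configurations with $\nu_i=0$ for $i>k$. For $k\geq1$ put
\[
r^\zeta_k(\beta)=\frac1k\Bigl(\frac12\|\beta\|^2-(\rho+\ell_k(\zeta),\beta)\Bigr).
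\]
The following estimate is proved in Section~\ref{s6}.

\begin{prop}\label{degree}
For all $\zeta$, all $\beta\in Q^+$ and all $k\ge1$, both $x^\zeta_{k-1}(\beta)$ and $x^\zeta_k(\beta)$ have degree at most $r^\zeta_k(\beta)$.
\end{prop}

Write $X(d(\mu))/X(0)=\sum_\beta b_\beta(\mu)z^\beta$.

\begin{cor}\label{deep}
Fix $\mu_0$ and $\beta\in Q^+$. If all coordinates of $\mu_1$ are sufficiently large, then $\deg b_\beta(\mu)\le\epsilon(\mu+\beta,\mu)$.
\end{cor}
\begin{proof}
Let $c$ and $\zeta$ be as in Section~\ref{cz}; note that $\zeta$ depends only on $\mu_0$. By \eqref{dcs}, $\epsilon(\mu+\beta,\mu)=(c,\beta)+r^\zeta_m(\beta)$. Also by \eqref{dcs}, the term of $\bnu$ in $X(d(\mu))$ is its term in $X(-\ell(\zeta))$ multiplied by $q^{(c,\sum_i\min(i,m)\nu_i)}$. Hence
\[
b_\beta(\mu)=q^{(c,\beta)}x^\zeta_m(\beta)+\sum_{0\le\tau<\beta}q^{(c,\tau)}f_\tau(q),
\]
with rational functions $f_\tau$ that do not depend on $c$. The first term satisfies the bound by Proposition~\ref{degree}. The others satisfy it for large $c$, because $(c,\beta-\tau)\to\infty$.
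\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $\lambda=\wt\xi$ and $\beta=\lambda-\mu$. Both sides vanish unless $\beta\in Q^+$, so assume this. For $\eta\in P^+$, replace $(\xi,\mu)$ by $(\xi\cup m^\eta,\mu+m\eta)$. This does not change $\mu_0$ or $\beta$. It multiplies the multiplicity by $q^{(\eta,\beta)}$, by Lemma~\ref{shift}(1). It multiplies $M_{\xi,\mu}$ by the same factor, because $\ell_i$ and $d_i$ both increase by $i\eta$ for $i\le m$. By Corollary~\ref{deep} we may therefore assume that every $\kappa$ with $\mu\le\kappa\le\lambda$ is dominant and satisfies
\begin{equation}\label{bdeg}
\deg b_{\kappa-\mu}(\mu)\le\epsilon(\kappa,\mu).
\end{equation}

For $f\in\mathbb Z[q^{\pm1}][P]^W$, let $F(f)$ be the coefficient of $e^\mu$ in $f\Delta X(d(\mu))/X(0)$. The map $F$ is $\mathbb Z[q^{\pm1}]$--linear. By Propositions~\ref{factor} and~\ref{MN},
\begin{equation}\label{FM}
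F(\ch V(\xi'))=M_{\xi',\mu}
\end{equation}
for every $\xi'$ with parts at most $m$. By the Weyl character formula, $F(\ch L(\kappa))=b_{\kappa-\mu}(\mu)$ for $\mu\le\kappa\le\lambda$, and $F(\ch L(\kappa))=0$ for $\kappa\not\ge\mu$.

Put $F_\kappa=F(\ch D(m,\kappa))$. Then $F_\mu=1$, and $F_\kappa=0$ for $\kappa\not\geq\mu$. By \eqref{FM} it remains to show that $F_\kappa=0$ for $\mu<\kappa\le\lambda$. We use induction on $\hgt(\kappa-\mu)$.

On the one hand,
\[
F_\kappa=\sum_{\mu\le\kappa'\le\kappa}[D(m,\kappa):L(\kappa')]_q\;b_{\kappa'-\mu}(\mu).
\]
By Lemma~\ref{bounds}(1) and \eqref{bdeg}, each summand has degree at most $\epsilon(\kappa,\kappa')+\epsilon(\kappa',\mu)=\epsilon(\kappa,\mu)$.

On the other hand, apply \eqref{FM} to $V(\xi')=D(1,\kappa)$, expanded in level $m$ Demazure characters. The induction hypothesis gives
\[
F_\kappa=M_{\xi',\mu}-[D(1,\kappa):D(m,\mu)]_q .
\]
By Lemmas~\ref{tame} and~\ref{bounds}(2), this is a polynomial all of whose exponents exceed $\epsilon(\kappa,\mu)$. Hence $F_\kappa=0$.\qed

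\section{Proof of Proposition~\ref{degree}}\label{s6}
\subsection{}
We use induction on $\hgt\beta$, for all $\zeta$ and $k$ at once. For $\beta=0$ we have $x^\zeta_k(0)=1$ and $r^\zeta_k(0)=0$. Let $\beta\ne0$. Separating the entry $\nu_k=\gamma$ of a configuration gives
\[
x^\zeta_k(\beta)-x^\zeta_{k-1}(\beta)=\sum_{\substack{\beta=k\gamma+\tau\\ \gamma,\tau\in Q^+,\ \gamma\ne0}}\frac{q^{\frac k2\|\gamma\|^2+(\gamma,\tau)-(\ell_k(\zeta),\gamma)}}{(q)_\gamma}\;x^\zeta_{k-1}(\tau).
\]
We have $\deg(q)_\gamma\ge(\rho,\gamma)$ and
\[
r^\zeta_k(\beta)-r^\zeta_k(\tau)=\tfrac k2\|\gamma\|^2+(\gamma,\tau)-(\rho+\ell_k(\zeta),\gamma).
\]
So the induction hypothesis for the elements $\tau<\beta$ yields
\begin{equation}\label{step}
\deg\bigl(x^\zeta_k(\beta)-x^\zeta_{k-1}(\beta)\bigr)\le r^\zeta_k(\beta)\qquad\text{for all $\zeta$ and all $k\ge1$.}
\end{equation}
It is therefore enough to prove the bound for one of $x^\zeta_{k-1}(\beta)$ and $x^\zeta_k(\beta)$.

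\subsection{}
We keep $\beta$ fixed, omit it from the notation, and use induction on $k$, for all $\zeta$ at once. The case $k=1$ holds because $x^\zeta_0=0$.

Let $k\ge2$ and $u=\ell_k(\zeta)-\ell_{k-1}(\zeta)$. Deleting all parts $\ge k$ from $\zeta$ replaces $\ell_i(\zeta)$ by $\ell_i(\zeta)-iu$ for $i\le k$. This multiplies $x^\zeta_{k-1}$ and $x^\zeta_k$ by $q^{(u,\beta)}$, and it adds $(u,\beta)$ to $r^\zeta_k$. So we may assume that all parts of $\zeta$ are less than $k$. Then
\[
r^\zeta_j=\frac kj\,r^\zeta_k\qquad(j\ge k-1).
\]

\emph{Case 1: $r^\zeta_k\le0$.} By the induction on $k$, $\deg x^\zeta_{k-1}\le r^\zeta_{k-1}\le r^\zeta_k$.

\emph{Case 2: $r^\zeta_k>0$.} Choose $J\ge\max(k,\hgt\beta)$. Then $x^\zeta_J$ is the full coefficient of $z^\beta$ in $X(-\ell(\zeta))=X(0)\overline{\Phi_\zeta}$. The coefficients of $\overline{\Phi_\zeta}$ are polynomials in $q^{-1}$, so $\deg x^\zeta_J\le0$ by Proposition~\ref{factor}(4). Now write
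\[
x^\zeta_k=x^\zeta_J-\sum_{j=k+1}^J\bigl(x^\zeta_j-x^\zeta_{j-1}\bigr).
\]
By \eqref{step}, the $j$th summand has degree at most $r^\zeta_j\le r^\zeta_k$. Hence $\deg x^\zeta_k\le r^\zeta_k$. This proves Proposition~\ref{degree} and completes the proof of Theorem~\ref{main}.\qed

\end{document}
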